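\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theoremI}{Theorem}[section]
\newtheorem{corollaryI}[theoremI]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sper}{Sper}

\title[The Pierce--Birkhoff Conjecture in Three Variables]{The Pierce--Birkhoff Conjecture for Piecewise Quartic Functions of Three Variables}
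\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every continuous piecewise polynomial function on $\R^3$ of degree at most $4$ is a finite supremum of finite infima of polynomials. The same holds in any degree if each surface separating two pieces is, at each of its points, either a cone with that vertex or a union of branches of multiplicity at most $3$. The connectedness conjecture of Lucas, Madden, Schaub, and Spivakovsky is proved in three variables for such surfaces, and for arbitrary surfaces when the separating ideal has order at most $3$. The unrestricted Pierce--Birkhoff conjecture in three variables is not settled.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A continuous function $f:\R^n\to\R$ is \textit{piecewise polynomial} if there are pairwise disjoint open semi-algebraic sets $U_1,\dots,U_r$ with dense union, and polynomials $f_1,\dots,f_r$, such that $f=f_i$ on $U_i$. The \textit{Pierce--Birkhoff conjecture} (\cite{BP56}, \cite{HI62}) asserts that such a function is \textit{sup-inf definable}, i.e., of the form $\sup_i\inf_j g_{ij}$ for finitely many polynomials $g_{ij}$. A \textit{wall} of $f$ is an irreducible polynomial which vanishes on an $(n-1)$-dimensional subset of some $\overline{U_i}\cap\overline{U_j}$ with $f_i\neq f_j$; such a wall divides $f_i-f_j$.

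The conjecture holds for $n\leq 2$ by Mah\'e's theorem \cite{Mah84}, and Lai and Lim \cite{LL25} proved it for all $n$ when the walls are hyperplanes. It is false in general: Lai, Lim, and Ren \cite{LLR26} give a piecewise quadratic counterexample for $n=30$, and they report further counterexamples down to $n=5$.

The first open case is $n=3$. Here Mah\'e \cite{Mah07} obtains a sup-inf representation outside finitely many arbitrarily small balls. The behaviour at the remaining points is governed by Madden's \textit{separating ideal} $\langle\alpha,\beta\rangle$ of two points of the real spectrum (\cite{Mad89}). The \textit{connectedness conjecture} of \cite{LMSS09}, which implies the Pierce--Birkhoff conjecture, says that finitely many polynomials outside $\langle\alpha,\beta\rangle$ cannot disconnect $\alpha$ from $\beta$. In dimension $3$, Lucas, Schaub, and Spivakovsky \cite{LSS15} prove it when $\langle\alpha,\beta\rangle$ has height at most $2$, when it contains a regular parameter, and when $(\alpha,\beta)$ has what they call complexity at most $1$. In \cite{LSS18} they treat a single polynomial under a hypothesis of good position.

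Those results restrict the pair $(\alpha,\beta)$, whereas representing one given function requires control of all pairs. The present note treats all pairs and restricts the singularities of the walls instead. Say that $g\in\R[x,y,z]$ is \textit{mild} at $a\in\R^3$ if, in affine coordinates centred at $a$, it is the product of a homogeneous polynomial and finitely many formal power series of order at most $3$. The main results are the following:

\begin{theoremI}\label{thm.PB}
A piecewise polynomial function on $\R^3$ whose walls are mild at every point is sup-inf definable.
\end{theoremI}

\begin{corollaryI}\label{cor.quartic}
A piecewise polynomial function $f$ on $\R^3$ is sup-inf definable in each of the following cases:
\begin{enumerate}[\normalfont(i)]
\item The walls of $f$ have degree at most $4$.
\item The pieces of $f$ have degree at most $4$; more generally, $f$ is of class $C^r$ and its pieces have degree at most $5r+4$.
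\end{enumerate}
\end{corollaryI}

\begin{theoremI}\label{thm.conn}
Let $\alpha,\beta\in\Sper\R[x,y,z]$ be such that the radical of $\langle\alpha,\beta\rangle$ is the maximal ideal of a point $a\in\R^3$, and let $g_1,\dots,g_s$ be polynomials outside $\langle\alpha,\beta\rangle$. Suppose that
\begin{enumerate}[\normalfont(I)]
\item $\langle\alpha,\beta\rangle$ contains a polynomial of order at most $3$ at $a$, or
\item each $g_i$ is mild at $a$.
\end{enumerate}
Then $\alpha$ and $\beta$ lie in the same connected component of $\{g_1\cdots g_s\neq0\}$.
\end{theoremI}

Nothing is assumed about the number of walls or about their orders of contact with each other.

\subsection{Structure of the paper}
Section \ref{SEC.sep} places $\alpha$ and $\beta$ in a common plane over a real closed field, and attaches to them a decreasing sequence of cells with convex vertical fibres. The use of Thom's lemma for this purpose goes back to \cite{Mah84}. The problem is then to show that no fibre between $\alpha$ and $\beta$ is empty.

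An empty fibre forces two curves to meet twice. Their resultant detects this, but it may well lie in the separating ideal, in which case its zeros give no contradiction. The main point is to show that, after division by the factor belonging to \textit{one} intersection point, the resultant lies outside the separating ideal. The tool for this is Lemma \ref{L.det}, an analogue of the classical relation between the index of a lattice, its conjugates, and the discriminant. The rest of Section \ref{SEC.roots} deals with the possibility that the two intersection points are conjugate. Section \ref{SEC.conn} contains the induction on the cells and the proofs of the results above, and Section \ref{SEC.tow} says where the method stops.

\subsection{Conventions, notation, and terminology}\label{S.conv}
\begin{enumerate}[\normalfont(I)]
\item All real closed fields $K$ contain $\R$, and points of $\Sper\R[x,y,z]$ are represented by points of $K^3$. For $a,b\in K[\sqrt{-1}]$, write $a\lesssim b$ if $|a|\leq N|b|$ for some $N\in\N$, write $a\ll b$ if $N|a|<|b|$ for all $N\in\N$, and write $a\approx b$ if $a\lesssim b\lesssim a$.
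\item A property holds for \textit{almost all} points of a real affine space if it holds on a non-empty Zariski open set. If $\Phi$ is a polynomial function on such a space with coefficients in $K[\sqrt{-1}]$, and $c$ is a coefficient of largest modulus, then $\Phi(v)\lesssim c$ for all $v$ and $\Phi(v)\approx c$ for almost all $v$.
\item $\cO$ is the regular local ring of real algebraic power series in $x,y$, and $A:=\cO[z]$. Elements of $\cO$ are Nash germs, so they can be evaluated at infinitesimal points of $K^2$ (\cite[Chapter 8]{BCR98}). Set $\fm:=(x,y,z)A$ and $\partial:=\partial/\partial z$.
\item For $F\in\cO$ and $g\in A$, set $\ord_yF:=\ord F(0,y)$ and $\ord_zg:=\ord g(0,0,z)$. A \textit{Weierstrass polynomial} is a monic polynomial whose other coefficients vanish at the origin. For $Q\in A$ monic in $z$, $\delta(Q)\in\cO$ is its discriminant, and $\Res(Q,g)\in\cO$ is the determinant of multiplication by $g$ on $A/(Q)$.
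\item \textit{Thom's lemma} says that prescribing the signs of a family in $K[z]$ closed under $\partial$ defines a convex subset of $K$ (\cite[Section 2.5]{BCR98}).
\end{enumerate}

\section{Separating Ideals}\label{SEC.sep}

\subsection{Preliminaries on separating ideals}
The ideal $\langle\alpha,\beta\rangle\subseteq\R[x,y,z]$ is generated by all $g$ with $g(\alpha)\geq0\geq g(\beta)$. If $f$ is piecewise polynomial, then $f_\alpha$ denotes any piece $f_i$ such that $\alpha$ lies in the extension of $\overline{U_i}$ to $K^3$.

\begin{theorem}\label{T.known}
\begin{enumerate}[\normalfont(i)]
\item $f$ is sup-inf definable if and only if $f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$ for all $\alpha$ and $\beta$.
\item Suppose that $\langle\alpha,\beta\rangle$ is a proper ideal. It is convex with respect to both $\alpha$ and $\beta$, these induce the same total order on the residue ring, and the radical of $\langle\alpha,\beta\rangle$ is the support of a common specialization of $\alpha$ and $\beta$.
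\item If $\langle\alpha,\beta\rangle$ has height at most $2$, then $f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$ for every piecewise polynomial function $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{Mad89} for (i) and (ii), and \cite[Section 3]{LSS15} for (iii).
\end{proof}

\subsection{The cells of a pair of points}
From here until Subsection \ref{SUBSEC.proofs}, fix $\alpha$ and $\beta$ such that $\langle\alpha,\beta\rangle$ has radical $(x,y,z)$ and does not contain $x$. After a change of sign, $x$ is a positive infinitesimal at both points. By amalgamation of real closed fields over $\R(x)$, they can therefore be represented over one field $K$ as
\[
\alpha=(\tau,y_\alpha,z_\alpha),\qquad \beta=(\tau,y_\beta,z_\beta),
\]
where $\tau>0$ and all coordinates are infinitesimal.

Set $I:=\langle\alpha,\beta\rangle A$. Then $A/I=\R[x,y,z]/\langle\alpha,\beta\rangle$ is a totally ordered real vector space of some finite dimension $n$. Its convex subspaces form a complete flag, with preimage
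\[
A=\fa_0\supset\fa_1\supset\dots\supset\fa_n=I.
\]
Every element of $A$ is a polynomial plus an $A$-linear combination of monomials in $I$. Hence Theorem \ref{T.known} (ii) gives
\begin{equation}\label{eq.flag}
g(\alpha)g(\beta)>0\quad\text{and}\quad h(\alpha)\ll g(\alpha)\qquad\text{for all }g\in A\setminus\fa_k,\ h\in\fa_k.
\end{equation}
In particular, $\fm\fa_k\subseteq\fa_{k+1}$ for $k<n$, each $\fa_k$ is an ideal, and $\fa_1=\fm$. Moreover, if $h\in\fa_k$ and $g(\alpha)\lesssim h(\alpha)$, then $g\in\fa_k$.

\begin{definition}
For $1\leq k\leq n$, the \textit{cell} $\cX_k$ is the set of all $p\in K^3$ such that $g(p)>0$ for every polynomial $g\notin\fa_k$ with $g(\alpha)>0$.
\end{definition}

Cells are defined in the same way over any real closed field. They contain $\alpha$ and $\beta$, and $\cX_1$ is the set of infinitesimal points. Truncating power series shows that, for $p\in\cX_k$, every $g\in A\setminus\fa_k$ has the same sign at $p$ as at $\alpha$, and $h(p)\ll g(p)$ for all $h\in\fa_k$.

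\begin{lemma}\label{L.next}
Let $1\leq k<n$, and let $V\subseteq\fa_k$ be a finite-dimensional real subspace generating $\fa_k$. Let $V^+$ be the open half-space $\{g\in V\setminus\fa_{k+1}\mid g(\alpha)>0\}$ and pick $G\in V^+$. The following are equivalent for $p\in\cX_k$:
\begin{enumerate}[\normalfont(i)]
\item $p\in\cX_{k+1}$.
\item $g(p)>0$ for all $g\in V^+$.
\item $G(p)>0$, and $h(p)\ll G(p)$ for all $h\in V\cap\fa_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear. Since $\fa_k=V+\fm V$, every $g\in\fa_k\setminus\fa_{k+1}$ with $g(\alpha)>0$ lies in $cG+(V\cap\fa_{k+1})+\fm V$ for some real $c>0$. Thus (iii) implies $g(p)>0$.
\end{proof}

\begin{lemma}\label{L.thom}
\begin{enumerate}[\normalfont(i)]
\item If two points of $\cX_k$ differ only in the coordinate $z$, then the segment joining them lies in $\cX_k$.
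\item No element of $\cO\setminus I$ vanishes on the segment joining $(\tau,y_\alpha)$ and $(\tau,y_\beta)$.
\item Over any real closed field, if $0<t_1<t_0<t_2$ and $t_1\xi,t_2\xi\in\cX_k$, then $t_0\xi\in\cX_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The segment lies in $\cX_1$. Suppose that it lies in $\cX_j$ with $j<k$, and let $g\in\fa_j\setminus\fa_{j+1}$ satisfy $g(\alpha)>0$. The proper ideal $\fa_j$ contains a power of $z$, so there is $h\in\fa_j$ with $\partial h\notin\fa_j$. For all sufficiently small real $\lambda>0$, both $g+\lambda h$ and $g-\lambda h$ are positive at the endpoints and have derivative outside $\fa_j$. They are therefore monotone on the segment, hence positive on it, and so is their mean $g$.

(ii). Repeat this argument with the ideals $\fa_j\cap\cO$ and the derivation $\partial/\partial y$.

(iii). Use the same induction with the Euler derivation $E$. The step from $j$ to $j+1$ is as in (i) unless $E\fa_j\subseteq\fa_j$. In that case $\fa_j$ is generated by homogeneous polynomials $G,h_1,\dots,h_r$, where $G\notin\fa_{j+1}$ and $G(\alpha)>0$. Choose $c_i\in\R$ with $h_i-c_iG\in\fa_{j+1}$. On the segment $G$ is positive and each $h_i/G$ is monotone, so $h_i/G-c_i$ is infinitesimal throughout. Now apply Lemma \ref{L.next}.
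\end{proof}

\subsection{Sections over an interval}\label{SUBSEC.sections}
If $y_\alpha=y_\beta$, then $\alpha$ and $\beta$ are joined inside $\cX_n$ by Lemma \ref{L.thom} (i). Assume from now on that $y_\alpha<y_\beta$, and set
\[
J:=[y_\alpha,y_\beta],\qquad S:=\{\tau\}\times J\times K,\qquad X_k:=\cX_k\cap S.
\]
The coordinate $\tau$ will be omitted, and \textit{fibres} of subsets of $S$ are taken over points of $J$. A \textit{section} of $Y\subseteq S$ is a continuous semi-algebraic function $J\to K$ whose graph lies in $Y$ and contains $\alpha$ and $\beta$.

Set $I_0:=I\cap\cO$. Let $\eta$ be the largest value of $|F(\alpha)|$ as $F$ runs over a fixed finite set of generators of $I_0$, and let $\ell$ be the least value of $\ord_y$ on $I_0$. Then $\eta$ is a positive infinitesimal, and by \eqref{eq.flag} and Lemma \ref{L.thom} (ii),
\begin{equation}\label{eq.base}
F\text{ has a zero in }J\ \Longrightarrow\ F\in I_0\ \Longleftrightarrow\ F(\alpha)\lesssim\eta\qquad\text{for all }F\in\cO.
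\end{equation}

For $1\leq j<n$, let $d_j$ be the least value of $\ord_z$ on $\fa_j$, so that $1=d_1\leq d_2\leq\cdots$. By Nakayama's lemma $1,z,\dots,z^{d_j-1}$ generate the $\cO$-module $A/\fa_j$, hence $\fa_j$ contains a monic polynomial of degree $d_j$. Fix a real vector space $V_j$ spanned by
\begin{itemize}
\item one such monic polynomial,
\item finitely many generators of the $\cO$-module $\{g\in\fa_j\mid\deg_zg<d_j\}$, and
\item finitely many generators of $\fa_j\cap\cO$.
\end{itemize}
Then $V_j$ generates $\fa_j$. Let $W_j\subseteq V_j^+$ be the dense open subset of elements of degree $d_j$. By minimality of $d_j$, each $\omega\in W_j$ is a real multiple of a Weierstrass polynomial, and $\partial\omega\notin\fa_j$. In particular, $\partial\omega$ has constant non-zero sign on $X_j$.

Pick $G_j\in V_j^+$ and a basis $H_j$ of $V_j\cap\fa_{j+1}$. For positive $N\in K$, let $X_k(N)\subseteq S$ be the open semi-algebraic set defined by
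\[
N|z|<1\qquad\text{and}\qquad G_j\pm Nh>0\quad(1\leq j<k,\ h\in H_j).
\]
By Lemma \ref{L.next}, $X_k$ is the intersection of the sets $X_k(N)$ with $N\in\N$. It is also the union of those with $N\gg1$, hence it is open in $S$.

\begin{lemma}\label{L.section}
Let $U\subseteq S$ be open and semi-algebraic, with convex fibres and with $\alpha,\beta\in U$. If all fibres of $X_k(N)\cap U$ are non-empty for every $N\in\N$, then $X_k\cap U$ has a section.
\end{lemma}

\begin{proof}
The set of $N\in K$ such that $X_k(N)\cap U$ has non-empty fibres and contains $\alpha,\beta$ is semi-algebraic. It contains all positive integers, so it contains some $N\gg1$. For this $N$, the fibrewise convex hull $Y$ of $X_k(N)\cap U$ is open and semi-algebraic, and $Y\subseteq X_k\cap U$ by Lemma \ref{L.thom} (i).

The midpoints of the fibres of $Y$ define a semi-algebraic function with finitely many discontinuities. Since $Y$ is open, this function can be replaced by a constant near each discontinuity, and by $z_\alpha$ and $z_\beta$ near the ends of $J$. Convex combinations glue these functions into a section.
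\end{proof}

\section{Roots and Resultants}\label{SEC.roots}

Let $K_0\subseteq K$ be the field of real algebraic Laurent series in $\tau$. Its algebraic closure in $K[\sqrt{-1}]$ is the field of complex algebraic Puiseux series, and its finite extensions inside $K$ are the fields $K_0(\tau^{1/e})$. If $F\in\cO$ has finite $y$-order, then $F$ is a unit times a Weierstrass polynomial in $y$ of degree $\ord_yF$. The \textit{roots} of $F$ are the Puiseux roots of this polynomial, counted with multiplicity.

\subsection{Conjugate roots}

\begin{lemma}\label{L.conj}
Let $P\in\cO$ be an irreducible Weierstrass polynomial in $y$ of degree at most $3\ell$ with two roots $y_-<y_+$ in $J$.
\begin{enumerate}[\normalfont(i)]
\item $\deg P=2e$ with $e\geq\ell$. Setting $t:=\tau^{1/e}$, the roots $y_\pm$ are conjugate in $K_0(t^{1/2})$ over $K_0(t)$, and
\[
y_\pm=y_*\pm c\,t^{\kappa+1/2}+\text{higher terms}
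\]
for a real $c>0$, an integer $\kappa\geq0$, and a polynomial $y_*\in\R[t]$ of degree at most $\kappa$. The minimal polynomial $P_*$ of $y_*$ has degree $e$ and lies in $I_0$.
\item Set $\cD:=\{y\in K[\sqrt{-1}]\mid y-y_*\ll t^\kappa\}$, and let $F\in\cO$ have finite $y$-order and exactly $\nu$ roots in $\cD$. Then $\nu e\leq\ord_yF$. If $\nu=1$, then this root lies in $y_*+t^{\kappa+1}\R[[t]]$, hence in $(y_-,y_+)$. If $\nu\geq2$, then $F(\alpha)\lesssim P_*(\alpha)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The field $K_0(y_+)=K_0(\tau^{1/\deg P})$ has two embeddings into $K$ over $K_0$. Hence $\deg P=2e$ is even and $y_-$ arises from $y_+$ by $t^{1/2}\mapsto-t^{1/2}$. Truncation before the first odd power of $t^{1/2}$ gives $y_*\in(y_-,y_+)$. By \eqref{eq.base} $P_*\in I_0$, so $\deg P_*\geq\ell$. Since $\deg P_*$ divides $e$ and $e<2\ell$, it equals $e$.

(ii). The Galois conjugates of $\cD$ are the $e$ pairwise disjoint discs of the same radius centred at the conjugates $y'$ of $y_*$. Each of them contains $\nu$ roots of $F$. If $\nu=1$, then the root in $\cD$ is fixed by all automorphisms over $K_0(t)$. This proves the first two assertions.

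Suppose that $y_\alpha$ lies in the disc around some $y'\neq y_*$. Then $y'$ is real, so $e$ is even and $y'=y_*(-t)$. The truncation of $y_*$ before its first odd power of $t$ then lies between $y_\alpha$ and $y_*$, and it has degree at most $e/2<\ell$ over $K_0$. This contradicts \eqref{eq.base}. Since all factors $y_\alpha-r$ with $r$ a root of $F$ are infinitesimal, it follows for $\nu\geq2$ that
\[
F(\alpha)\lesssim\prod_{y'\neq y_*}(y_\alpha-y')^2\cdot\prod_{i=1}^{\nu}(y_\alpha-r_i),
\]
where $r_1,\dots,r_\nu$ are the roots in $\cD$.

It remains to bound the last product by $(y_\alpha-y_*)^2$, which is clear if $y_\alpha\notin\cD$. Otherwise write $y_\alpha=y_*+t^\kappa w$ and $r_i=y_*+t^\kappa w_i$. The non-leading coefficients of $\prod_i(T-w_i)$ are infinitesimal elements of $K_0(t)$, so $\prod_i(w-w_i)\lesssim\max(|w|^\nu,t)$. Finally $w\ll1$, and $t\lesssim w^2$ because $y_\alpha\leq y_-$. Hence $\prod_i(w-w_i)\lesssim w^2$.
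\end{proof}

\begin{corollary}\label{C.two}
If $F\in\cO$ satisfies $\ord_yF\leq3\ell$ and has at least two roots in $J$, then $F(\alpha)\lesssim\eta^2$.
\end{corollary}

\begin{proof}
If one irreducible factor of $F$ has two roots in $J$, apply Lemma \ref{L.conj}. Otherwise $F$ is divisible by a product of two elements of $I_0$, by \eqref{eq.base}.
\end{proof}

The next proof uses the Abhyankar--Jung theorem (see \cite{PR12}): if the discriminant of a Weierstrass polynomial over $\C[[t,w]]$ is a monomial times a unit, then all its roots lie in $\C[[t^{1/N},w^{1/N}]]$ for some $N$.

\begin{lemma}\label{L.AJ}
In the situation of Lemma \ref{L.conj}, let $Q\in A$ be a Weierstrass polynomial such that $\delta(Q)$ has finite $y$-order and at most one root in $\cD$. Let $\zeta:[y_-,y_+]\to K$ be continuous and semi-algebraic, with $\zeta(y)$ a simple root of $Q(\tau,y,z)$ for all $y$. If $\zeta(y_+)\in K_0(t^{1/2})$ and $t^{1/2}\mapsto-t^{1/2}$ maps it to $\zeta(y_-)$, then $\zeta(y_*)\in K_0(t)$.
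\end{lemma}

\begin{proof}
Let $y_0$ be the root of $\delta(Q)$ in $\cD$ if there is one, and $y_0:=y_*$ otherwise. The substitution $x=t^e$, $y=y_0+t^\kappa w$ turns $\delta(Q)$ into a monomial in $t,w$ times a unit. Thus the roots of $Q$ lie in $\C[[t^{1/N},w^{1/N}]]$ for some even $N$. They are algebraic series, so they can be evaluated at infinitesimal arguments.

Regard $\zeta$ as a function on the corresponding interval $[w_-,w_+]$, where $w_-<0<w_+$. Since $\zeta$ is a continuous simple root, it agrees on $[0,w_+]$ with one root $\theta$. The conjugates of $\theta$ over $\C[[t^{1/N},w]]$ all agree with $\theta$ at $w=0$, so by simplicity they equal $\theta$. Hence $\theta\in\C[[t^{1/N},w]]$, and therefore $\zeta=\theta$ on all of $[w_-,w_+]$.

Let $\sigma$ multiply $t^{1/N}$ by a primitive $N$-th root of unity and fix $w$. Then $\sigma(t^{1/2})=-t^{1/2}$, so
\[
(\sigma\theta)(w_-)=\sigma(\theta(w_+))=\theta(w_-).
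\]
By simplicity again $\sigma\theta=\theta$, i.e., $\theta\in\C[[t,w]]$. Evaluate at $(y_*-y_0)/t^\kappa\in t\R[[t]]$ to conclude.
\end{proof}

\subsection{A lower bound for resultants}
Let $Q\in A$ be a Weierstrass polynomial of degree $d$, with $1\leq d\leq3$. Write $\alpha_i:=(\tau,y_\alpha,z_i)$, where $z_1,\dots,z_d\in K[\sqrt{-1}]$ are the roots of $Q(\tau,y_\alpha,z)$.

\begin{definition}
An element $\omega\in W_j$ is \textit{generic for $Q$} if $\ord_y\Res(Q,\omega)\leq3\ell$, and $g(\alpha_i)\lesssim\omega(\alpha_i)$ for all $g\in\fa_j$ and all $i$.
\end{definition}

In this case $\omega(\alpha_i)\neq0$ for all $i$, because $\fa_j$ contains a power of $x$.

\begin{lemma}\label{L.generic}
The elements which are generic for $Q$ contain a dense open subset of $V_j^+$.
\end{lemma}

\begin{proof}
The second condition holds for almost all $\omega\in V_j$ by \ref{S.conv} (II), since $V_j$ generates $\fa_j$. For the first, pick $c\in V_j\cap\cO$ with $\ord_yc\leq\ell$. As a polynomial in $\lambda$, $\Res(Q,\omega+\lambda c)$ has leading coefficient $c^d$. Hence the coefficient of $y^{d\ord_yc}$ in $\Res(Q,\omega)(0,y)$ is a non-zero polynomial function of $\omega\in V_j$.
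\end{proof}

Suppose that $p=(y_p,z_p)\in S$ is a zero of $Q$ which is algebraic over $K_0$. Let $P\in\cO$ be the minimal polynomial of $y_p$, let $f_p:=[K_0(y_p,z_p):K_0(y_p)]$, and set $D_p:=P^{f_p}$.

\begin{lemma}\label{L.det}
Let $p$ be as above, let $\fp\subseteq A$ be the kernel of evaluation at $p$, let $\omega\in W_j$ be generic for $Q$, and set $R:=\Res(Q,\omega)$.
\begin{enumerate}[\normalfont(i)]
\item There are $g_1,\dots,g_d\in\fp$ of degree less than $d$ such that
\[
\det\left(\frac{g_h(\alpha_i)}{\omega(\alpha_i)}\right)_{h,i}\approx\frac{D_p(\alpha)\,|\delta(Q)(\alpha)|^{1/2}}{R(\alpha)}.
\]
If $p\in X_j$, then all $g_h$ lie in $\fa_j$, all entries of this matrix are $\lesssim1$, and
\begin{equation}\label{eq.det}
R(\alpha)\gtrsim D_p(\alpha)\,|\delta(Q)(\alpha)|^{1/2}.
\end{equation}
\item If $\omega(p)=0$, then $D_p$ divides $R$. If moreover $R/D_p$ has no zero in $J$, then every common zero of $Q$ and $\omega$ in $S$ has kernel $\fp$, and $(Q,\omega)A_\fp=\fp A_\fp$.
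\end{enumerate}
\end{lemma}

\begin{proof}
(i). $A/\fp$ is a finite torsion $\cO$-module on which $x$ is not a zero divisor. By the Auslander--Buchsbaum formula, $\fp/(Q)$ is a free submodule of rank $d$ of $A/(Q)\cong\cO^d$. Let $g_1,\dots,g_d$ represent a basis. Its determinant with respect to $1,\dots,z^{d-1}$ is $D_p$ times a unit, because $A/\fp$ has length $f_p$ at the prime $(P)$ and length $0$ at all other primes of height one.

The matrix $(g_h(\alpha_i))$ is the product of the coefficient matrix and a Vandermonde matrix, and $R(\alpha)=\prod_i\omega(\alpha_i)$. This gives the formula. If $p\in X_j$, then no element outside $\fa_j$ vanishes at $p$, i.e., $\fp\subseteq\fa_j$. The remaining assertions follow from genericity.

(ii). The exponent of $P$ in $R$ is the length of $A/(Q,\omega)$ at $(P)$ (\cite[Appendix A]{Ful98}). This length equals
\[
\sum_{\fq}[\kappa(\fq):\kappa(P)]\cdot\operatorname{length}\big(A_\fq/(Q,\omega)\big),
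\]
where $\fq$ runs over the primes of $A$ above $(P)$ which contain $Q$ and $\omega$, and $\kappa$ denotes residue fields. The summand for $\fp$ is at least $f_p$. If $R/D_p$ has no zero in $J$, then every common zero in $S$ lies above $(P)$ and the whole sum equals $f_p$.
\end{proof}

\section{Connectedness}\label{SEC.conn}

The core of this section is the following:

\begin{theoremI}\label{T.step}
Let $1\leq k<n$ and suppose that $d_k\leq3$. If $X_k$ has a section, then so does $X_{k+1}$.
\end{theoremI}

In Subsections \ref{SUBSEC.barriers}--\ref{SUBSEC.step} fix such a $k$, assume that $X_k$ has a section, and set $d:=d_k$.

\subsection{Barriers}\label{SUBSEC.barriers}
Inequality \eqref{eq.det} is useful when the discriminant is large. This will be the case for almost all elements of $V_k$, except in one situation in which pure cubics can be used instead.

\begin{definition}
A \textit{barrier} is a Weierstrass polynomial $Q\in\fa_k\setminus\fa_{k+1}$ of degree $d$ which is of one of the following kinds:
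\begin{enumerate}[\normalfont(i)]
\item \textit{First kind:} $\ord_y\delta(Q)\leq2\ell$ and $\delta(Q)(\alpha)\gg\eta^2$.
\item \textit{Second kind:} $Q=u^3-r$, where $u\in z+\cO$, $r\in I_0$, $\ord_yr=\ell$, and $r(\alpha)\approx\eta$.
\end{enumerate}
Let $\eps_Q$ be the sign of $Q(\alpha)$. Let $U'(Q)\subseteq S$ be the set on which $\partial Q,\dots,\partial^dQ$ have the same signs as at $\alpha$, and set $U(Q):=U'(Q)\cap\{\eps_QQ>0\}$.
\end{definition}

Both sets have convex fibres by Thom's lemma. The derivatives $\partial Q,\dots,\partial^dQ$ lie outside $\fa_k$, so $X_k\subseteq U'(Q)$ and $\alpha,\beta\in U(Q)$. Note that $Q(\alpha)\gg\eta$. For a barrier of the second kind this gives $u(\alpha)^3\gg\eta$, and $\eps_Q$ is the sign of $u(\alpha)$.

\begin{lemma}\label{L.dichotomy}
One of the following holds:
\begin{enumerate}[\normalfont(I)]
\item Almost all elements of $V_k$ are real multiples of barriers of the first kind.
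\item There is a sign $\eps$ with the following property. For each $g\in W_k$ there are finitely many barriers $Q$ of the second kind, with $\eps_Q=\eps$, such that $g$ is positive on $X_k\cap\bigcap_QU(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q\in V_k$ be monic of degree $d$ and let $0\neq c\in V_k\cap\cO$. As a polynomial in $\lambda$, $\delta(Q+\lambda c)$ has leading coefficient $c^{d-1}$ up to a non-zero integer. Taking $\ord_yc\leq\ell$ shows that $\ord_y\delta(Q)\leq2\ell$ for almost all $Q$. If $\delta(Q)(\alpha)\gg\eta^2$ for one $Q$, then this holds for almost all $Q$, and (I) follows.

Assume therefore that $\delta(Q)(\alpha)\lesssim\eta^2$ for all $Q$. Take for $c$ a generator of $\fa_k\cap\cO$ in $V_k$ of largest size at $\alpha$. Then $c(\alpha)\gtrsim\eta$ and $c(\alpha)^{d-1}\lesssim\eta^2$. This forces $d=3$, $c(\alpha)\approx\eta$, and $\fa_k\cap\cO=I_0$.

Let $Q$ be the monic multiple of some $g\in W_k$, and write $Q=u^3+au+b$ with $u\in z+\cO$ and $a,b\in\cO$. From
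\[
\delta(Q+\lambda c)=-4a^3-27(b+\lambda c)^2
\]
one obtains $b(\alpha)\lesssim\eta$ and $a(\alpha)^3\lesssim\eta^2$. Hence $u(\alpha)^3\approx Q(\alpha)\gg\eta$, and $u(\alpha)$ has the sign $\eps$ of $Q(\alpha)$. The elements $\eps u$ and $u^2\pm2a$ are positive at $\alpha$ and lie outside $\fa_k$, so they are positive on $X_k$. Thus $\eps Q>|u|^3/2-|b|$ on $X_k$, and $g$ is positive wherever both $\eps(u^3\pm2b)$ are.

Choose $c_0\in I_0$ with $\ord_yc_0=\ell$ and $c_0(\alpha)\approx\eta$. For almost all $\lambda\in\R$ the four polynomials $u^3\pm2b\pm\lambda c_0$ are barriers of the second kind, and each $u^3\pm2b$ is the mean of two of them.

Finally, suppose that another element of $W_k$ gives $\tilde u$ with the opposite sign at $\alpha$. Then $(u-\tilde u)^3(\alpha)\approx Q(\alpha)$, so $(u-\tilde u)^3\in(\fa_k\cap\cO)\setminus I_0$, which is impossible. Hence $\eps$ does not depend on $g$.
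\end{proof}

\begin{lemma}\label{L.fold}
If $Q$ is a barrier, then all fibres of $X_1\cap U(Q)$ are non-empty.
\end{lemma}

\begin{proof}
All roots of $Q$ and of its derivatives are infinitesimal, so it suffices to consider $U(Q)$. Its fibres are half-lines if $d=1$ or if $Q$ is of the second kind. If $d=2$, write $Q=u^2+b$. The fibres are again half-lines unless $Q(\alpha)<0$. In that case $b(\alpha)\leq Q(\alpha)$, so $b<0$ on $J$ by \eqref{eq.base}, and the fibres are non-empty.

Let now $Q=u^3+au+b$ be of the first kind. By the symmetry $z\mapsto-z$ assume that $Q(\alpha)>0$. The fibres of $U'(Q)$ are non-empty, because they contain those of $X_k$. Set $\sigma:=(\max(-a,0)/3)^{1/2}$, regarded as a function on $J$.

\underline{Case 1.} $u(\alpha)>0$. If $\partial Q(\alpha)>0$, then the fibres of $U(Q)$ are half-lines. Otherwise the fibres of $U'(Q)$ are given by $0<u<\sigma$, and $b(\alpha)>Q(\alpha)$. Hence $b>0$ on $J$, and $Q$ is positive near $u=0$.

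\underline{Case 2.} $u(\alpha)<0$. The fibres of $U'(Q)$ are given by $u<-\sigma$ or by $-\sigma<u<0$, and the supremum of $Q$ on a fibre is $M:=b+2\sigma^3$. Thus $M$ is positive at both ends of $J$, and it must be shown that $M>0$ on $J$. This is clear if $b\notin I_0$ and $b(\alpha)>0$.

Otherwise $\sigma(y_\alpha)^3\gtrsim Q(\alpha)\gg\eta$, so $a\notin I_0$ and $a<0$ on $J$. Then $M$ is a Nash function on $J$, and $\delta(Q)=-27M(b-2\sigma^3)$. If $M\leq0$ somewhere, then $\delta(Q)$ has at least two roots in $J$. By Corollary \ref{C.two} this contradicts $\delta(Q)(\alpha)\gg\eta^2$.
\end{proof}

\subsection{Arcs on a barrier}

\begin{proposition}\label{P.arc}
Let $Q$ be a barrier, let $1\leq j\leq k$, and let $\omega\in W_j$ be generic for $Q$. If $Q$ is of the second kind, assume also that $j<k$ and $\eps_Q\,\partial Q(\alpha)\,\partial\omega(\alpha)<0$. Let
\[
\gamma\subseteq X_j\cap U'(Q)\cap\{Q=0\}
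\]
be the graph of a continuous semi-algebraic function $\zeta$ on $[y_1,y_2]\subseteq J$. If $\omega$ is positive at both ends of $\gamma$, then it is positive on $\gamma$.
\end{proposition}

\begin{proof}
Set $R:=\Res(Q,\omega)$, and recall that $R(\alpha)\neq0$.

\noindent\textit{Claim.} $R(\alpha)\gg\eta\,D_p(\alpha)$ for every $p\in\gamma$ which is algebraic over $K_0$.

\noindent\textit{Proof of Claim.} For barriers of the first kind this is immediate from \eqref{eq.det}. Let $Q=u^3-r$ be of the second kind and assume that the claim fails. Since $\delta(Q)(\alpha)\approx\eta^2$, the matrix in Lemma \ref{L.det} (i) has determinant $\approx1$. Hence the entries of its inverse are $\lesssim1$.

Set $\rho:=\eta^{1/3}$ and $\Lambda:=\max_i|\omega(\alpha_i)|$, say $\Lambda=|\omega(\alpha_1)|$. The values $u(\alpha_i)$ are the three cube roots of $r(\alpha)$. By Lagrange interpolation,
\begin{equation}\label{eq.coeff}
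c_m(\alpha)\lesssim\Lambda\rho^{-m}\quad(m=0,1,2)\qquad\text{whenever }c_0+c_1u+c_2u^2\in\fa_j,\ c_m\in\cO.
\end{equation}
The vector $(\omega(\alpha_1),0,0)$ is a combination of the vectors $(g_h(\alpha_i))_i$ with coefficients $\lesssim1$, and its interpolating polynomial has $u^2$-coefficient $\approx\Lambda\rho^{-2}$. So some $g_h$ has a $u^2$-coefficient of this size at $\alpha$. As $u(\alpha)\gg\rho$ and $\omega\notin\fa_{j+1}$, it follows that
\[
\omega(\alpha)\gtrsim g_h(\alpha)\approx\Lambda\rho^{-2}u(\alpha)^2.
\]

Write $\omega=\lambda Q+\omega_0$ with $\lambda\in\R$ and $\deg_z\omega_0\leq2$. Since $j<k$, both $Q$ and $u\,\partial Q$ are $\ll\omega$ at $\alpha$. By \eqref{eq.coeff}, so are the constant and linear terms of $\omega_0$. Hence $u(\alpha)\,\partial\omega(\alpha)/\omega(\alpha)$ is infinitely close to $2$, and $\partial\omega(\alpha)$ has the sign $\eps_Q$. Since $\partial Q(\alpha)>0$, this contradicts the assumption on $\omega$. \hfill$\square_{\text{Claim}}$

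Suppose that $\omega\leq0$ somewhere on $\gamma$. Since $\partial Q\neq0$ on $\gamma$, the function $\varphi(y):=\omega(y,\zeta(y))$ is Nash. It has finitely many zeros, all of them roots of $R$, and it has at least two when they are counted with multiplicity.

Let $p\in\gamma$ be a zero of $\omega$, and let $P$ and $\fp$ be as in Lemma \ref{L.det}. By the claim and \eqref{eq.base}, $R/D_p$ has no zero in $J$. By Lemma \ref{L.det} (ii), all zeros of $\omega$ on $\gamma$ have kernel $\fp$, and $bP\in(Q,\omega)$ for some $b\in A\setminus\fp$. Restricting this relation to $\gamma$ shows that all zeros of $\varphi$ are simple. Therefore $\varphi$ has two distinct zeros $y_-<y_+$, both of which are roots of $P$.

Now $f_p\deg P\leq\ord_yR\leq3\ell$, so Lemma \ref{L.conj} applies; adopt its notation. As $\deg P\geq2\ell$, one has $f_p=1$. The two zeros have the same kernel, so $\zeta(y_\pm)\in K_0(t^{1/2})$ are exchanged by $t^{1/2}\mapsto-t^{1/2}$.

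Moreover, $\delta(Q)$ has at most one root in $\cD$. For the first kind, two roots would give $\delta(Q)(\alpha)\lesssim P_*(\alpha)^2\lesssim\eta^2$. For the second kind, $r$ has at most one root in $\cD$ because $\ord_yr=\ell\leq e$. Such a root would lie in $(y_-,y_+)$, where $r=u^3\neq0$ along $\gamma$. So $\delta(Q)=-27r^2$ has no root in $\cD$.

By Lemma \ref{L.AJ}, the point $p_*:=(y_*,\zeta(y_*))\in\gamma$ satisfies $D_{p_*}=P_*$. The claim yields
\[
R(\alpha)\gg\eta\,P_*(\alpha)\gtrsim P_*(\alpha)^2.
\]
But $R$ has the two roots $y_\pm$ in $\cD$, so $R(\alpha)\lesssim P_*(\alpha)^2$ by Lemma \ref{L.conj} (ii), a contradiction.
\end{proof}

\subsection{The inductive step}\label{SUBSEC.step}

\begin{lemma}\label{L.meet}
Let $Q$ be a barrier.
\begin{enumerate}[\normalfont(i)]
\item $X_k\cap U(Q)$ has a section.
\item Suppose that $Q$ is of the first kind, that $\omega\in W_k$ is generic for $Q$, and that $X_k\cap\{\omega>0\}$ has a section. Then all fibres of $X_k\cap\{\omega>0\}\cap U(Q)$ are non-empty.
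\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{L.fold} and \ref{L.section}, $X_1\cap U(Q)$ has a section. Suppose that $X_j\cap U(Q)$ has a section $s'$, where $1\leq j\leq k$. Set $Y:=X_{j+1}$ if $j<k$; if $j=k$, assume the hypotheses of (ii) and set $Y:=X_k\cap\{\omega>0\}$. It suffices to show that all fibres of $Y\cap U(Q)$ are non-empty. Indeed, (i) then follows by induction on $j$ using Lemma \ref{L.section}, and (ii) is the case $j=k$.

Let $s$ be a section of $Y\cap X_k$, and assume that the fibre of $Y\cap U(Q)$ over $y_0$ is empty. Since $Y\cap U'(Q)$ is open and $\partial Q\neq0$ on it, $\eps_QQ$ is strictly negative on its fibre over $y_0$. The function $\eps_QQ(y,s(y))$ is thus negative at $y_0$ and positive at both ends of $J$. Let $(y_1,y_2)$ be the maximal interval around $y_0$ on which it is negative.

For $y\in[y_1,y_2]$, the vertical segment from $s(y)$ to $s'(y)$ lies in $X_j\cap U'(Q)$ and contains exactly one zero of $Q$. These zeros form the graph $\gamma$ of a continuous semi-algebraic function. The ends of $\gamma$ lie on the graph of $s$, hence in $Y$, whereas the point $p_0\in\gamma$ above $y_0$ does not lie in $Y$.

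If $j=k$, then $\omega(p_0)\leq0$. If $j<k$, then some element of $V_j^+$ is non-positive at $p_0$ by Lemma \ref{L.next}. By Lemma \ref{L.generic} it is a convex combination of elements which are generic for $Q$, and one of these, $\omega$ say, satisfies $\omega(p_0)\leq0$. In both cases $\omega$ is positive on $Y$.

On passing from $(y_0,s(y_0))$ to $p_0$, the value of $\eps_QQ$ increases and that of $\omega$ decreases. Their derivatives have constant sign on $X_j\cap U'(Q)$, so $\eps_Q\,\partial Q(\alpha)\,\partial\omega(\alpha)<0$. Proposition \ref{P.arc} now gives $\omega(p_0)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.step}]
Fix $N\in\N$ and a fibre $T$ of $X_k$. By Lemma \ref{L.section} it suffices to find a point of $T$ at which the finitely many elements $G_k\pm Nh\in V_k^+$ ($h\in H_k$) are positive. Enclose each of them in the interior of a full-dimensional simplex in $V_k^+$, and let $\omega_1,\dots,\omega_m$ be all the vertices. It is enough to make all $\omega_i$ positive. The vertices may be moved slightly, so assume that they lie in $W_k$.

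In case (I) of Lemma \ref{L.dichotomy}, move the vertices one after another so that $\omega_i$ is a multiple of a barrier $Q_i$ of the first kind and is generic for $Q_1,\dots,Q_{i-1}$. The sets $T\cap\{\omega_i>0\}=T\cap U(Q_i)$ are convex, and they meet pairwise by Lemma \ref{L.meet}. Being finitely many convex subsets of a line, they have a common point.

In case (II) it suffices to intersect finitely many sets $T\cap U(Q)$, where the barriers $Q$ are of the second kind and have the same sign $\eps_Q$. These sets are non-empty by Lemma \ref{L.meet} (i). They are all final segments of $T$ or all initial segments of $T$, so they have a common point.
\end{proof}

\subsection{Cones}
Homogeneous polynomials can be handled in any degree, because their zero sets are invariant under scaling.

\begin{lemma}\label{L.cones}
Suppose that $I$ contains no non-zero linear form and that $X_k$ has a section. Let $\mathcal F$ be a finite set of homogeneous polynomials outside $I$ such that $\mathcal F\cup\{0\}$ is closed under $\partial$. Then $X_k$ has a section on whose graph no member of $\mathcal F$ vanishes.
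\end{lemma}

\begin{proof}
Let $U\subseteq S$ be the set on which all members of $\mathcal F$ have the same signs as at $\alpha$. It contains $\beta$, and its fibres are convex by Thom's lemma. By \eqref{eq.base} the interval $\tau^{-1}J$ contains no real number, so all its points have the same type over $\R$. By homogeneity, $U$ is therefore a band
\[
\tau\varphi_-(y/\tau)<z<\tau\varphi_+(y/\tau)
\]
with non-empty fibres, where each $\varphi_\pm$ is infinite or is a continuous semi-algebraic function defined over $\R$. Let $\varphi$ be a finite one and set $\xi(v):=(1,v,\varphi(v))$.

\noindent\textit{Claim.} If $v_1<v_2$ lie in $\tau^{-1}J$ and $\tau\xi(v_1),\tau\xi(v_2)\in\cX_k$, then $\tau\xi(v)\in\cX_k$ for all $v\in[v_1,v_2]$.

\noindent\textit{Proof of Claim.} Otherwise there is a polynomial $g\notin\fa_k$ such that $g(\tau\xi(v))$ has a first zero $v_0\in(v_1,v_2)$. This zero is algebraic over $\R(\tau)$ and is not a real number. Hence $\tau=\theta(v_0)$ for a semi-algebraic function $\theta$ defined over $\R$. All $v\in\tau^{-1}J$ have the type of $v_0$, so on this interval $\theta$ is positive and strictly monotone, and $g(\theta(v)\xi(v))=0$. In particular, $\tau$ lies strictly between $\theta(v_1)$ and $\theta(v_2)$.

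Amalgamate two copies of $K$ over $\R$ so that $v_1$ in the first and $v_2$ in the second become one element $v$. Let $\tau_1$ and $\tau_2$ be the two images of $\tau$. Then $\tau_1\xi(v)$ and $\tau_2\xi(v)$ lie in $\cX_k$, and $\theta(v)$ lies between $\tau_1$ and $\tau_2$. By Lemma \ref{L.thom} (iii), $\theta(v)\xi(v)\in\cX_k$, although $g$ vanishes there. \hfill$\square_{\text{Claim}}$

Let $s$ be a section of $X_k$ and suppose that $(y_0,s(y_0))\notin U$. Then the graph of $s$ meets one boundary curve of $U$ above points $y_1\leq y_0\leq y_2$. By the claim, the point of this curve above $y_0$ lies in the open set $X_k$. Hence all fibres of $X_k\cap U$ are non-empty, and Lemma \ref{L.section} applies.
\end{proof}

\subsection{Proofs of the main results}\label{SUBSEC.proofs}

\begin{proof}[Proof of Theorem \ref{thm.conn}]
Take $a$ as the origin. If $\langle\alpha,\beta\rangle$ is the maximal ideal, then no $g_i$ vanishes at $a$ and there is nothing to prove. Otherwise, for almost every choice of the $z$-axis there is a linear form $x\notin\langle\alpha,\beta\rangle$ vanishing on it. The setting of Section \ref{SEC.sep} is then available, and it suffices to join $\alpha$ to $\beta$ by a semi-algebraic path in $K^3$ on which no $g_i$ vanishes. As in Subsection \ref{SUBSEC.sections}, assume that $y_\alpha<y_\beta$. The straight segment is a section of $X_1$.

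(I). For almost every $z$-axis, $I$ contains an element of $z$-order at most $3$. Then $d_k\leq3$ for all $k<n$, so $X_n$ has a section by Theorem \ref{T.step}. Its graph is the required path.

(II). By (I), assume that $I$ contains no non-zero linear form. Write $g_i=F_i\prod_hg_{ih}$, where $F_i$ is homogeneous and the $g_{ih}$ are formal series of order at most $3$. Then $F_i$ divides every homogeneous part of $g_i$, so $g_i/F_i$ is a polynomial. The ideals $\fa_k$ contain a power of $\fm$, so membership in them makes sense for formal series. None of the factors of $g_i$ lies in $I$.

For almost every $z$-axis, $\ord_zg_{ih}\leq3$ for all $i$ and $h$. Let $k\geq1$ be least such that no $g_{ih}$ lies in $\fa_k$. Then $d_j\leq3$ for $1\leq j<k$, so $X_k$ has a section by Theorem \ref{T.step}. Choose $N$ with $\fm^N\subseteq I$. At every $p\in X_k$, all sufficiently long truncations of the $g_{ih}$ are $\gg\|p\|^N$. Their product over $h$ agrees with $g_i/F_i$ to arbitrarily high order, hence $g_i/F_i$ has no zero on $X_k$.

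By Euler's identity, for each $m\leq\deg F_i$ some partial derivative of $F_i$ of order $m$ lies outside $I$. The $m$-th directional derivatives span the same real vector space as these partial derivatives. So, for almost every $z$-axis, $\partial^mF_i\notin I$ for all $i$ and all $m\leq\deg F_i$. Lemma \ref{L.cones}, applied to these polynomials, gives the required path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.PB}]
By Theorem \ref{T.known} it suffices to prove that $f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$ when the radical of $\langle\alpha,\beta\rangle$ is the maximal ideal of a real point. Remove from $\R^3$ the zeros of those walls which lie outside $\langle\alpha,\beta\rangle$. By Theorem \ref{thm.conn}, one connected component $\Omega$ of the remaining open set has both $\alpha$ and $\beta$ in its extension to $K^3$.

Let $\Omega'$ be the union of the sets $\overline{U_i}\cap\Omega$ with $f_i-f_\alpha\in\langle\alpha,\beta\rangle$, and let $\Omega''$ be the union of the others. Suppose that $f_\alpha-f_\beta\notin\langle\alpha,\beta\rangle$. Then $\Omega'$ and $\Omega''$ are closed in $\Omega$, they cover it, and each has a point outside the other. Hence $\Omega'\cap\Omega''$ disconnects $\Omega$, so it has dimension $2$. Thus some $\overline{U_i}\cap\overline{U_j}\cap\Omega$ with $f_i-f_j\notin\langle\alpha,\beta\rangle$ has dimension $2$. An irreducible factor of $f_i-f_j$ vanishes on a $2$-dimensional part of this set. This factor is a wall outside $\langle\alpha,\beta\rangle$ with a zero in $\Omega$, a contradiction.
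\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.quartic}]
At any point, a non-zero polynomial of degree at most $4$ either has order at most $3$ or is homogeneous in coordinates centred there. It is therefore mild, which gives (i). If $f$ is of class $C^r$ and $g$ is a wall between $U_i$ and $U_j$, then $g^{r+1}$ divides $f_i-f_j$. So (ii) follows from (i).
\end{proof}

\section{Towards the General Case in Three Variables}\label{SEC.tow}

The results above do not decide the conjecture for all piecewise polynomial functions on $\R^3$. They show that a counterexample must have a wall of degree at least $5$ with a branch of multiplicity at least $4$ at some point $a$, and that the separating ideal witnessing the failure must lie in the fourth power of the maximal ideal of $a$.

The bound $3$ comes from \eqref{eq.det}. Varying the constant term of a barrier of degree $d$ only guarantees $|\delta(Q)(\alpha)|^{1/2}\gtrsim\eta^{(d-1)/2}$, whereas \eqref{eq.base} requires a quantity larger than $\eta$. The degree $d=3$ is thus the borderline, and equality there is what makes barriers of the second kind necessary. For $d\geq4$ the estimate no longer places $R/D_p$ outside the separating ideal, and a further idea is needed.

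\end{document}
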